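\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{dfn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cW}{\mathcal{W}}
\begin{document}

\title{Susceptibility of the frog model on graphs of bounded degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The susceptibility of the frog model is the shortest lifetime of the particles for which an infection started at one vertex reaches the whole graph. We determine it up to constants on every finite connected graph of bounded degree. It has the order of the time that the same particles need to cover the graph when all of them are awake from the start, and this order is given by the maximum of a massive Gaussian free field. In particular, we prove two conjectures of Benjamini, Fontes, Hermon and Machado for vertex-transitive graphs of bounded degree, and show that transitivity is not needed. The proof is based on packings and coverings by balls in a resistance metric.
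\end{abstract}

\section{Introduction and main results}
\subsection{Introduction}

Fix a finite connected simple graph $G=(V,E)$ with $n\ge2$ vertices, an origin $o\in V$ and a density $\lambda>0$. Put independent Poisson($\lambda$) numbers of particles on the vertices and one extra particle at $o$. Each particle has its own discrete time simple random walk. In the frog model with lifetime $t$, only the particles at $o$ are awake at the start. An awake particle makes $t$ steps and wakes up the particles at every vertex it visits. We call such vertices infected. The susceptibility is
$$\cS:=\min\{t\ge1:\text{with lifetime $t$, every vertex is eventually infected}\}.$$
The cover time of the same system of particles is
$$\cC:=\min\{t\ge1:\text{every vertex is visited by some walk within $t$ steps}\},$$
where all the walks count, whether or not they are woken. Clearly
\begin{equation}\label{trivial}
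\cC\le\cS .
\end{equation}

Benjamini, Fontes, Hermon and Machado \cite{BFHM} estimated $\cS$ on tori and on regular expanders, and Hermon \cite{He} did so on regular trees. Two conjectures on vertex-transitive graphs were proposed in \cite{BFHM}; see also the discussion in \cite{HS}. For bounded degree, and up to constant factors, they can be phrased as follows.

\medskip
\noindent(A) For fixed $\lambda$, the susceptibility is at most a power of $\log n$. The cycle, where its order is $(\log n)^2$, should be the worst case.

\noindent(B) The susceptibility has the order of the cover time by $\lambda n$ independent stationary walks. In other words, (\ref{trivial}) can be reversed.
\medskip

To our knowledge, these statements were known only for particular families such as those above. (Benjamini and Hermon \cite{BH} have general polylogarithmic bounds for a different model, in which all particles move from the start.) One difficulty is that waking up is a directed relation. Another is that a general graph has no block structure on which to renormalize.

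In this paper we prove (A), with exponent $2$, and (B) for all graphs of bounded degree. We also allow $\lambda$ to tend to zero.

Our starting point is the method of Abe \cite{Ab}. Building on the theorem of Ding, Lee and Peres \cite{DLP}, he estimated cover times through packings and coverings by resistance balls, using the Sudakov and Dudley inequalities for the Gaussian free field. We use this method on the network obtained by joining all vertices to a cemetery. Hermon and Sousi \cite{HS} used such a network to study covering by many walks.

Here is the reason that resistance balls control the infection. Walks started in the same small resistance ball end at almost the same random place, so the density of the infected set looks the same from every point of the ball. It is therefore enough to control this density at the centers of a covering. If the walks can cover the graph, the Sudakov inequality bounds the number of centers at each scale, and this bound is just strong enough to beat the probability that the infection is blocked at that scale. To remove the directedness, we show that the particles can simulate the exploration of a cluster in an undirected random graph whose vertices are random walk paths.

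All graphs below have degrees at most $\Delta$. Unless stated otherwise, $c,C,c_1,c_2,\dots$ are positive constants depending only on $\Delta$, and $c,C$ may change from line to line. We write $a\asymp b$ if $cb\le a\le Cb$.

\subsection{Main results}

For $\tau\ge1$, let $G_\tau$ be the network on $V\cup\{\partial\}$ with unit conductances on $E$ and conductance $1/\tau$ between $\partial$ and each $x\in V$. For $f:V\to\mathbb R$ set
$$\cE(f):=\sum_{\{x,y\}\in E}(f(x)-f(y))^2,\qquad \cE_\tau(f):=\cE(f)+\frac1\tau\sum_{x\in V}f(x)^2 .$$
The Green function is $g_\tau:=(\mathcal L+\tau^{-1}I)^{-1}$, where $\mathcal L$ is the Laplacian matrix of $G$. The effective resistance in $G_\tau$ is the metric
$$R_\tau(x,y):=g_\tau(x,x)+g_\tau(y,y)-2g_\tau(x,y)=\sup_{f\ne0}\frac{(f(x)-f(y))^2}{\cE_\tau(f)} .$$
The massive Gaussian free field $(\eta^\tau_x)_{x\in V}$ is the centered Gaussian vector with covariance $g_\tau$.

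\begin{dfn}
We set
$$M_\tau:=\EE\max_{x\in V}|\eta^\tau_x|,\qquad \sigma_\tau^2:=\max_{x\in V}g_\tau(x,x),\qquad T:=\inf\{\tau\ge1:M_\tau^2\le\lambda\tau\}.$$
\end{dfn}

Our first theorem says that, for a given lifetime $t$, total infection and covering both set in at densities of order $M_t^2/t$.

\begin{thm}\label{criterion}
There exist $c_1,\dots,c_5>0$ such that the following hold for all $G$, $o$, $\lambda$ and integers $t\ge1$.

\noindent(1) If $\lambda t\ge c_1M_t^2$, then
$$\PP(\cS>t)\le c_2\,\frac{\sigma_t^2}{\lambda t}.$$
(2) If $\lambda t\le c_3M_t^2$, then
$$\PP(\cC\le t)\le c_4\exp(-c_5M_t^2/\sigma_t^2).$$
If in addition $\lambda n\ge1$ and $o$ is chosen uniformly at random, then $\PP(\cC\le t)\le c_4(\lambda t/M_t^2)^{1/2}$.
\end{thm}

Next we fix the density and estimate the lifetime. We consider a sequence of graphs $G^N$ with densities $\lambda_N$ and origins $o_N$, and drop $N$ from the notation. The abbreviation w.h.p.\ means with probability tending to $1$ as $N\to\infty$.

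\begin{thm}\label{main}
Suppose that $\lambda n\to\infty$.

\noindent(1) If the origins are chosen uniformly at random, then
$$\lim_{a\to\infty}\liminf_{N\to\infty}\PP\big(a^{-1}T\le\cC\le\cS\le aT\big)=1 .$$
The upper bound holds for arbitrary origins.

\noindent(2) Suppose also that $\lambda T/\sigma_T^2\to\infty$. This is always the case if $\lambda\log n\to\infty$. Then, for arbitrary origins, w.h.p.
$$cT\le\cC\le\cS\le CT .$$
\end{thm}

This proves (B). To state explicit bounds, let $p_i(x,y)$ be the transition probabilities of the simple random walk, and put
$$\kappa_t(x):=\sum_{i=0}^tp_i(x,x),\qquad t_\lambda:=\min\{t\in\mathbb N:t\ge1,\ \lambda t\ge\max_x\kappa_t(x)\log n\}.$$

\begin{thm}\label{conj}
Suppose that $n\to\infty$ and $n^{-1+\varepsilon}\le\lambda\le\log n$ for a fixed $\varepsilon>0$. The origins are arbitrary.

\noindent(1) W.h.p., $\cS\le C\lambda^{-2}(\log n)^2$.

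\noindent(2) If the graphs are vertex-transitive, then w.h.p.\ $c't_\lambda\le\cC\le\cS\le Ct_\lambda$, where $c'>0$ depends only on $\Delta$ and $\varepsilon$.
\end{thm}

\begin{rem}
(1) Theorem \ref{conj} (1) proves (A). The exponent $2$ is attained by cycles \cite{BFHM}.

\noindent(2) The degree bound cannot be dropped from Theorem \ref{main}. For two complete graphs of equal size joined by one edge and $\lambda=1$, $\cC$ has order $\log n$ while $\cS$ has order $n$. We make no claim about transitive graphs of unbounded degree, or about sharp constants.
\end{rem}

Section 2 contains the proofs of Theorems \ref{criterion} and \ref{main}. In Section 3 we deduce Theorem \ref{conj} and treat the Sierpinski gasket graphs.

\section{Proof of Theorem \ref{criterion} and Theorem \ref{main}}
\subsection{Known results}

The continuous time walk on $G$ crosses each incident edge at rate $1$. It is symmetric with respect to the counting measure, and its jump chain is the simple random walk. Let $Q_x$ be the law of its path $\omega$ when it starts at $x$ and is killed at an independent exponential time $\zeta$ of mean $\tau$. The measure $Q:=\sum_xQ_x$ is invariant under time reversal. Let $\ell_\omega(y)$ be the time that $\omega$ spends at $y$, so that $g_\tau(x,y)=\int\ell_\omega(y)\,Q_x(d\omega)$. For a set $\Pi$ of paths, write $\ell_\Pi:=\sum_{\omega\in\Pi}\ell_\omega$.

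A \emph{soup of level $u$} is a Poisson process with intensity $(u/\tau)Q$. It is a version of the finitary interlacements of Bowen \cite{Bo}. Its paths are the excursions from $\partial$ of the walk on $G_\tau$, run until its local time at $\partial$ is $u$. Hence the following results apply.

\begin{lem}\label{iso}
Let $\Pi$ be a soup of level $u$, independent of $\eta=\eta^\tau$.

\noindent(1) (\cite{EKMRS}) The fields $\ell_\Pi+\frac12\eta^2$ and $\frac12(\eta+\sqrt{2u})^2$ have the same law.

\noindent(2) (\cite{Lu}; \cite{Zh}, Theorem 3.1) The field $\sqrt{2\ell_\Pi}$ is stochastically dominated by $\max\{\eta+\sqrt{2u},0\}$.
\end{lem}

The next facts can be found in \cite{BLM} and \cite{LT}.

\begin{lem}\label{gauss}
Let $(\xi_x)_{x\in I}$ be a finite centered Gaussian family. Put $v:=\max_x\EE\xi_x^2$ and $d(x,y)^2:=\EE(\xi_x-\xi_y)^2$.

\noindent(1) (Sudakov) If $k$ points are at mutual $d$-distance at least $r$, then $\EE\max\xi\ge cr\sqrt{\log k}$.

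\noindent(2) (Dudley) If $k(r)$ is the least number of $d$-balls of radius $r$ covering $I$, then $\EE\max|\xi|\le\sqrt v+C\int_0^\infty\sqrt{\log k(r)}\,dr$.

\noindent(3) If $Z$ is $\max\xi$ or $\max|\xi|$, then $\mathrm{Var}\,Z\le v$, and each of $\PP(Z\ge\EE Z+y)$ and $\PP(Z\le\EE Z-y)$ is at most $e^{-y^2/(2v)}$ for $y\ge0$.
\end{lem}

In particular, if $k$ vertices are at mutual $R_\tau$-distance at least $r$, then
\begin{equation}\label{pack}
r\log k\le CM_\tau^2 .
\end{equation}
We also have the elementary bounds
\begin{equation}\label{Msigma}
(2/\pi)\sigma_\tau^2\le M_\tau^2\le2\sigma_\tau^2\log(2n).
\end{equation}
As quadratic forms, $g_\tau$ increases and $g_\tau/\tau$ decreases with $\tau$. So $M_\tau$ and $g_\tau(x,x)$ are non-decreasing, while $M_\tau^2/\tau$ and $g_\tau(x,x)/\tau$ are non-increasing. All of them are continuous in $\tau$.

\subsection{Preliminary estimates}

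In this subsection and the next we omit $\tau\ge1$ from $g_\tau,R_\tau,M_\tau,\sigma_\tau$. The matrix $K:=g/\tau$ is symmetric and stochastic, and $K(x,\cdot)$ is the law of the last vertex under $Q_x$. Let $\widehat Q_y$ be the law of the path obtained from two independent $Q_y$-paths by running the first backwards and then the second forwards.

\begin{lem}\label{basic}
(1) For $x\ne y$, both $g(x,x)$ and $R(x,y)$ are at least $1/(\Delta+1)$. Hence $M^2\ge c\log n$.

\noindent(2) For all $f$, $x$ and $z$, we have $|Kf(x)-Kf(z)|\le(\max f-\min f)\,R(x,z)/g(z,z)$.

\noindent(3) If $f\ge0$ and $x,y$ are adjacent, then $Kf(x)\ge Kf(y)/(\Delta+1)$.

\noindent(4) For all $y$, we have $\ell_\omega(y)\,Q(d\omega)=\tau\,\widehat Q_y(d\omega)$.

\noindent(5) Let $\tau=t$ be an integer. Given its jump chain, the walk makes $t$ jumps before it is killed with probability at least $1/e$. Moreover, $g(x,x)\asymp\kappa_t(x)$.
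\end{lem}
\textit{Proof.} (1) Use the test function $1_{\{x\}}$ in the formula for $R$ and in $g(x,x)=\sup_ff(x)^2/\cE_\tau(f)$. Then apply (\ref{pack}).

(2) A $Q_x$-path hits $z$ with probability $g(x,z)/g(z,z)$, and then continues as a $Q_z$-path. Since $g(x,z)\le g(x,x)$, the probability of missing $z$ is at most $R(x,z)/g(z,z)$.

(3) The path begins with a jump to $y$ with probability $1/(\deg x+1/\tau)$.

(4) Write $\ell_\omega(y)=\int_0^\zeta1_{\{\omega(s)=y\}}ds$, split the path at $s$ and reverse the first part. The durations $s,s'$ of the two parts have weight $\tau^{-1}e^{-(s+s')/\tau}ds\,ds'$, which is $\tau$ times the law of two independent lifetimes.

(5) Each holding period is survived with probability between $(1+1/t)^{-1}$ and $(1+1/(\Delta t))^{-1}$, and has mean between $1/(\Delta+1)$ and $1$. This gives the first claim and $g(x,x)\ge c\kappa_t(x)$. Conversely, a block of $t$ jumps is survived with probability at most $1-c$. By the strong Markov property it contains on average at most $\kappa_t(x)$ visits to $x$, wherever it starts. $\Box$

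\medskip
The next lemma shows that any part of a soup has a concentrated occupation field. We write $\|\cdot\|$ for the maximum norm on $V$.

\begin{lem}\label{occ}
Let $\mathcal A$ be a measurable set of paths, and let $\Pi$ consist of the paths of a soup of level $u$ that lie in $\mathcal A$. If $u\ge CM^2$, then
$$\PP\Big(|u^{-1}\ell_\Pi(y)-\widehat Q_y(\mathcal A)|\le\tfrac1{20}\ \text{for all }y\in V\Big)\ge1-2e^{-cu/\sigma^2}.$$
\end{lem}
\textit{Proof.} By Lemma \ref{basic} (4), $\EE\ell_\Pi(y)=u\widehat Q_y(\mathcal A)$. Let $\Pi'$ be the rest of the soup. Let $Z_1$ and $Z_2$ be the centered versions of the independent fields $\ell_\Pi$ and $\ell_{\Pi'}+\frac12\eta^2$. By Lemma \ref{iso} (1), $Z_1+Z_2$ has the law of
$$Z:=\sqrt{2u}\,\eta+\tfrac12(\eta^2-\EE\eta^2).$$
By the Jensen inequality, $\EE\|Z_2\|\le\EE\|Z\|\le\sqrt{2u}M+M^2+\sigma^2\le u/80$. So $\|Z_2\|\le u/40$ with probability at least $1/2$, and independence gives
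$$\PP(\|Z_1\|>u/20)\le2\PP(\|Z\|>u/40)\le2\PP(\|\eta\|>\sqrt u/100).$$
Now apply Lemma \ref{gauss} (3). $\Box$

\medskip
We also need a connectivity criterion. The one-scale estimate in its proof is a classical type of bound in network reliability (see \cite{Ka}). The partitions are the strong components of Bencz\'ur and Karger \cite{BK}.

\begin{lem}\label{reliable}
Let $w$ be a symmetric non-negative weight on pairs of a finite set $H$, and let $w(A,A')$ be the total weight between $A$ and $A'$. Let $k_0\ge4$ and $D\ge1$. Assume that

\noindent(i) $w(A,H\setminus A)\ge k_0$ whenever $\emptyset\ne A\subsetneq H$;

\noindent(ii) for every $W\ge k_0$, every partition of $H$ into at least two parts has at most $De^{W/32}$ parts $A$ with $w(A,H\setminus A)\le W$.

\noindent Join each pair independently with probability $1-e^{-w}$. Then the resulting graph is disconnected with probability at most $4De^{-k_0/4}$.
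\end{lem}
\textit{Proof.} First consider a weighted graph on $q$ vertices in which every cut has weight at least $k$. Let the edges appear at rates $w$ during the time interval $[0,1]$. While the number $\Phi$ of components is at least $2$, it drops by one at rate at least $k\Phi/2$. So $\EE(\Phi-1)\le qe^{-k/2}$ at time $1$, and this bounds the probability of disconnection.

Put $k_j:=2^jk_0$ and $\cP_0:=\{H\}$. To obtain $\cP_{j+1}$ from $\cP_j$, split a part into two non-empty sets with weight less than $k_{j+1}$ between them, and repeat as long as this is possible. For every $j\ge0$, all cuts inside a part of $\cP_j$ have weight at least $k_j$. For large $j$, all parts are singletons.

The total weight between different parts of $\cP_{j+1}$ is at most $k_{j+1}|\cP_{j+1}|$. So at least half of its parts satisfy $w(A,H\setminus A)\le8k_j$, and (ii) gives $|\cP_{j+1}|\le2De^{k_j/4}$.

Inside each part of $\cP_j$, contract the parts of $\cP_{j+1}$ to points. By the first paragraph, all the resulting random graphs are connected, except with probability $|\cP_{j+1}|e^{-k_j/2}\le2De^{-k_j/4}$. If this happens for every $j$, then by downward induction every part of every $\cP_j$ is connected. Summing over $j$ completes the proof. $\Box$

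\subsection{A random graph on paths}\label{sec:graph}

Given $\lambda$ and $t$, we fix
\begin{equation}\label{param}
\delta:=\frac1{20(\Delta+1)},\quad\Lambda:=\frac2{\delta^2},\quad\tau:=\frac{\delta^2t}{8\Delta},\quad\beta:=\frac\lambda{18},\quad u:=\frac{\beta\tau}\Lambda .
\end{equation}
Note that $\delta\le1/40$ and $\Lambda\ge3200$. In this subsection we assume that
\begin{equation}\label{assume}
\tau\ge1\quad\text{and}\quad u\ge C_0M^2,
\end{equation}
where $C_0=C_0(\Delta)$ is sufficiently large. Set
$$m(x):=u/g(x,x),\qquad m_*:=\min_xm(x)=u/\sigma^2 .$$
By (\ref{Msigma}), we may assume that $m_*\ge4\Lambda$.

We first construct a covering by resistance balls whose radii are proportional to the resistance to $\partial$.

\begin{lem}\label{net}
There is a set $\mathcal N\subset V$ with the following properties.

\noindent(1) For each $x\in V$ there is $z\in\mathcal N$ such that $m(z)\le m(x)$ and $|Kf(x)-Kf(z)|\le\delta/2$ for all $f:V\to[0,1]$.

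\noindent(2) For all $W>0$, we have $|\{z\in\mathcal N:m(z)\le W\}|\le e^{W/32}$.
\end{lem}
\textit{Proof.} Go through the vertices in non-decreasing order of $m$. Select $x$ unless $R(x,z)\le\delta g(z,z)/2$ for some previously selected $z$. Then (1) follows from Lemma \ref{basic} (2). The selected vertices with $m(z)\le W$ are at mutual distance at least $\delta u/(2W)$. So (2) follows from (\ref{pack}) and (\ref{assume}). $\Box$

\medskip
Call a path \emph{short} if it has at most $t/2$ jumps, and \emph{long} otherwise. A $Q_x$-path has on average at most $\Delta\tau$ jumps. Hence
\begin{equation}\label{long}
Q_x(\text{long})\le\delta^2/4,\qquad\widehat Q_x(\text{long})\le\delta^2/2 .
\end{equation}
Let $\widetilde K(x,y)$ be the $Q_x$-probability that the path is short and ends at $y$. This matrix is symmetric, and $Kf-\delta^2/4\le\widetilde Kf\le Kf$ for $f:V\to[0,1]$. Inner products refer to the counting measure.

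\begin{lem}\label{cut}
If $f,f':V\to[0,1]$ satisfy $Kf(x)\ge\delta$ and $Kf'(x)\ge\delta$ at some vertex $x$, then $\beta\langle f,\widetilde Kf'\rangle\ge m(x)$.
\end{lem}
\textit{Proof.} The inner product is the $Q$-integral of $f(\text{first vertex})f'(\text{last vertex})$ over the short paths. The integral of the same function over all paths that hit $x$ is
$$\sum_yf(y)\frac{g(y,x)}{g(x,x)}Kf'(x)=\frac\tau{g(x,x)}Kf(x)Kf'(x)\ge\frac{\delta^2\tau}{g(x,x)}.$$
These paths have total mass $\tau/g(x,x)$. Their average number of jumps after the first visit to $x$ is at most $\Delta\tau$. By time reversal, the same holds for the jumps before the last visit. So the long ones among them have mass at most $\delta^2\tau/(2g(x,x))$. Subtracting, we get $\beta\langle f,\widetilde Kf'\rangle\ge\beta\tau/(\Lambda g(x,x))=m(x)$. $\Box$

\medskip
Let $\cW$ be the set of short paths with duration in $[\tau,2\tau]$. Let $\Gamma$ consist of the paths of a soup of level $u$ that lie in $\cW$. For a path $\gamma$ put $a_\gamma:=\ell_\gamma/u$, and for a set $A$ of paths put $a_A:=\sum_{\gamma\in A}a_\gamma$. Fix a non-empty set $B\subset V$, and add to $\Gamma$ a root $\gamma_0$ with $a_{\gamma_0}:=1_B$. Given $\Gamma$, join distinct $\gamma,\gamma'\in\Gamma\cup\{\gamma_0\}$ independently with probability
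$$1-e^{-2w(\gamma,\gamma')},\qquad\text{where }w(\gamma,\gamma'):=\beta\langle a_\gamma,\widetilde Ka_{\gamma'}\rangle .$$
Let $\cK\subset\Gamma$ be the set of paths in the component of the root.

\begin{prop}\label{giant}
With probability at least $1-Ce^{-cm_*}-e^{-\beta|B|/3}$,
\begin{equation}\label{dense}
a_\cK\le\tfrac12\quad\text{and}\quad Ka_\cK\ge\tfrac15\quad\text{everywhere on }V.
\end{equation}
\end{prop}
\textit{Proof.} Under $\widehat Q_y$, the duration lies in $[\tau,2\tau]$ with probability $2e^{-1}-3e^{-2}$. So $0.32\le\widehat Q_y(\cW)\le0.33$ by (\ref{long}). By Lemma \ref{occ}, except with probability $2e^{-cm_*}$,
\begin{equation}\label{flat}
\tfrac14\le a_\Gamma\le\tfrac12\quad\text{on }V.
\end{equation}
We condition on such a $\Gamma$. For $\gamma,\gamma'\in\Gamma$ and $z\in V$, using $g(z,\cdot)\le g(z,z)$, we have
\begin{equation}\label{small}
\Lambda\le\beta\sum_xa_\gamma(x)\le2\Lambda,\qquad Ka_\gamma(z)\le\frac2{m(z)},\qquad w(\gamma,\gamma')\le\frac{4\Lambda}{m_*}\le1 .
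\end{equation}
Generate the edges inside $\Gamma$ in two independent rounds, each with probabilities $1-e^{-w}$. We call the components after the first round \emph{clusters}. A cluster $A$ is \emph{light} if $\|Ka_A\|<1/20$, and \emph{heavy} otherwise.

\medskip
\noindent\textit{Step 1: exploring from $k$ paths.} Fix $S\subset\Gamma$ with $|S|=k$, and let $\overline S$ be the union of the clusters that meet $S$. We claim that
\begin{equation}\label{seeds}
\PP\big(\|Ka_{\overline S}\|\le\tfrac1{10}\big)\le e^{-\Lambda k/40}.
\end{equation}
Start with the discovered set $F=S$. At step $i$, take an unprocessed $\gamma\in F$ and add to $F$ its first-round neighbors outside $F$. Let $Y_i$ be their number. Stop when all of $F$ is processed or when $\|Ka_F\|>1/10$. Before stopping, $\widetilde K(a_\Gamma-a_F)\ge1/10$ everywhere, so $w(\gamma,\Gamma\setminus F)\ge\Lambda/10$. As all weights are at most $1$,
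$$\EE(e^{-Y_i}\mid\text{past})\le\exp\big(-(1-e^{-1})^2\Lambda/10\big)\le e^{-\Lambda/40}.$$
Thus $\exp(\Lambda j/40-Y_1-\dots-Y_j)$ is a supermartingale up to the stopping time. On the event in (\ref{seeds}), the procedure ends after $J=|\overline S|\ge k$ steps with $\sum_iY_i=J-k$. The supermartingale is then at least $e^{\Lambda k/40}$, which proves (\ref{seeds}).

\medskip
\noindent\textit{Step 2: the light clusters are sparse everywhere.} For $z\in\mathcal N$, let $E_z$ be the event that some union $U$ of clusters satisfies $Ka_U(z)\ge1/40$ and $\|Ka_U\|\le1/10$. Put $k:=\lceil m(z)/160\rceil$ and
$$X:=\sum_{S=(\gamma_1,\dots,\gamma_k)}1_{\{\|Ka_{\overline S}\|\le1/10\}}\prod_{i=1}^kKa_{\gamma_i}(z),$$
where the sum is over ordered $k$-tuples of distinct elements of $\Gamma$. By (\ref{flat}) and (\ref{seeds}), $\EE X\le e^{-\Lambda k/40}$. On $E_z$, the tuples in $U$ and (\ref{small}) give
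$$X\ge\Big(\frac1{40}-\frac{2(k-1)}{m(z)}\Big)^k\ge80^{-k}.$$
Hence $\PP(E_z)\le(80e^{-80})^k\le e^{-m(z)/4}$. By Lemma \ref{net} (2),
$$\sum_{z\in\mathcal N}\PP(E_z)\le\int_{m_*}^\infty\tfrac14e^{-W/4}e^{W/32}\,dW\le2e^{-m_*/8}.$$

Suppose that the union $U'$ of all light clusters has $\|Ka_{U'}\|\ge1/20$. Adding light clusters one at a time, we find a union $U$ with $1/20\le\|Ka_U\|\le1/10$. By Lemma \ref{net} (1), some $E_z$ occurs. So, except with probability $2e^{-m_*/8}$, the union $\Gamma'$ of the heavy clusters satisfies
\begin{equation}\label{heavy}
Ka_{\Gamma'}\ge\tfrac14-\tfrac1{20}=\tfrac15\quad\text{on }V.
\end{equation}
We condition on such an outcome of the first round.

\medskip
\noindent\textit{Step 3: the heavy clusters merge.} Let $H$ be the set of heavy clusters. Split $H$ into two non-empty families, with unions $A$ and $A'$. The sets $\{Ka_A\ge1/20\}$ and $\{Ka_{A'}\ge1/20\}$ are non-empty, and they cover $V$ by (\ref{heavy}). Since $G$ is connected, they intersect or are joined by an edge. By Lemma \ref{basic} (3), there is a vertex $x$ at which $Ka_A$ and $Ka_{A'}$ are both at least $\delta$. By Lemmas \ref{cut} and \ref{net} (1), there is therefore $z\in\mathcal N$ with
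\begin{equation}\label{witness}
w(A,A')\ge m(z)\quad\text{and}\quad Ka_A(z)\ge\delta/2 .
\end{equation}
In particular, every cut of $H$ has weight at least $m_*$. Since $Ka_\Gamma(z)\le1/2$, a given $z$ can satisfy (\ref{witness}) for at most $1/\delta$ disjoint sets $A$. By Lemma \ref{net} (2), the hypotheses of Lemma \ref{reliable} hold with $k_0=m_*$ and $D=1/\delta$. So the second round connects $\Gamma'$, except with probability $Ce^{-m_*/4}$.

Finally, by (\ref{heavy}), the root has no neighbor in $\Gamma'$ with probability $\exp(-2\beta\langle1_B,\widetilde Ka_{\Gamma'}\rangle)\le e^{-\beta|B|/3}$. Outside all the exceptional events we have $\Gamma'\subset\cK\subset\Gamma$, and (\ref{dense}) follows. $\Box$

\subsection{Proof of Theorem \ref{criterion}}

We now let the particles build $\cK$. A path of $\Gamma$ is discovered at an interior point, so we need two particles at the same vertex to trace its two halves. Such a pair is available whenever one particle wakes up another.

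\begin{prop}\label{fromB}
Consider the frog model with lifetime $t$ and no extra particle, in which a non-empty set $B$ is infected at the start and its particles are awake. If $\lambda t\ge c_1M_t^2$, then some vertex is never infected with probability at most
$$C\exp(-c\lambda t/\sigma_t^2)+\exp(-c\lambda|B|).$$
\end{prop}
\textit{Proof.} We use the parameters (\ref{param}). Suppose first that $\tau<1$. Then $t\le C$, and for large $c_1$ Lemma \ref{basic} (1) gives $\lambda\ge2\Delta\log n$. Except with probability $\Delta ne^{-\lambda/\Delta}\le\Delta e^{-\lambda/(2\Delta)}$, every oriented edge is the first step of some particle, and then all vertices are infected. Since $t/\sigma_t^2\le C$, this is enough.

Let $\tau\ge1$. As $\tau\le t$ and $u\asymp\lambda t$, (\ref{assume}) holds for large $c_1$, and $m_*\ge c\lambda t/\sigma_t^2$.

\medskip
\noindent\textit{Step 1: exploration of $\cK$.} We use the usual exploration of a random connection model (see \cite{MPS}). Keep a list $\gamma_0,\gamma_1,\dots$, which at first contains only the root. At stage $i\ge0$, append in random order the neighbors of $\gamma_i$ that are not yet listed. Stop when the list is exhausted. Given the past, the paths appended at stage $i$ form a Poisson process with intensity
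\begin{equation}\label{explore}
1_\cW(\gamma)\big(1-e^{-2w(\gamma_i,\gamma)}\big)\prod_{j<i}e^{-2w(\gamma_j,\gamma)}\ \frac u\tau\,Q(d\gamma).
\end{equation}
Indeed, mark each path of $\Gamma$ with independent uniform variables $U_0,U_1,\dots$, and let $U_i$ decide whether it is joined to $\gamma_i$. Each stage then inspects a region of the marked space that is determined by the earlier stages and is disjoint from their regions.

\medskip
\noindent\textit{Step 2: simulation by particles.} At each vertex $x$, take three independent Poisson processes of rate $1$ on $(0,\infty)$, of types I, II and III. We call their points particles and their positions labels. Each particle carries an independent continuous time walk from $x$. The particles with labels at most $6\beta=\lambda/3$ are \emph{real}, and their jump chains form our frog model. Each vertex $x$ has two pointers $\pi_1(x)$ and $\pi_2(x)$, initially $0$, which record how much of its processes of types I and II has been inspected.

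Stage $i$ is carried out as follows. Advance each $\pi_1(x)$ by $2\beta a_{\gamma_i}(x)$. Treat the type I particles whose labels have just been passed one after another.

\smallskip
(a) Run the walk of the particle. While it is at a vertex $y$, advance $\pi_2(y)$ at speed $1/\tau$. Stop when a pointer reaches a new type II label. Call the path traced so far the \emph{connector}.

(b) At the end of the connector there are two walks: the continuation of the type I walk, and the walk of the type II particle just reached. Kill them at independent exponential times of mean $\tau$. Reverse one and join it to the other to form a path $\gamma$.

(c) If the connector is short, \emph{propose} $\gamma$.
\smallskip

In (a), by time $s$ the pointers have swept uninspected intervals of total length $s/\tau$. So, given the past and the whole walk of the particle, the stopping time is exponential with mean $\tau$. Hence, independently of the past, a connector from $x$ has law $Q_x$, and given a connector ending at $y$, the path $\gamma$ has law $\widehat Q_y$. Given the earlier stages, the proposals of stage $i$ therefore form a Poisson process with intensity
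$$2\beta\sum_{x,y}a_{\gamma_i}(x)\widetilde K(x,y)\,\widehat Q_y(d\gamma)=2w(\gamma_i,\gamma)\,\frac u\tau\,Q(d\gamma),$$
where we used Lemma \ref{basic} (4). This dominates (\ref{explore}). We thin the proposals independently to the intensity (\ref{explore}) and append the remaining ones to the list in random order. The set of paths finally listed has the law of $\cK$, and we denote it by $\cK$ again.

\medskip
\noindent\textit{Step 3: only real particles are used.} On the event (\ref{dense}), the final value of $\pi_1$ is $2\beta(1_B+a_\cK)\le3\beta$. The final value of $\pi_2$ is $1/\tau$ times the occupation field of all connectors.

By the independence noted in Step 2, the joint law of the list and the connectors is unchanged if every type I particle is given in advance an independent connector and path with the above distribution. In that description, the connectors of the particles with labels at most $3\beta$ form a soup of level $3\beta\tau\ge u$. By Lemma \ref{occ}, its occupation field is at most $6\beta\tau$, except with probability $2e^{-cm_*}$.

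Together with Proposition \ref{giant}, this shows that, except with probability $Ce^{-cm_*}+e^{-\beta|B|/3}$, (\ref{dense}) holds and all pointers stay in $[0,6\beta]$. On this event all the particles used are real.

We claim that the support of every $a_{\gamma_i}$ is then infected. This is true for the root. If it is true for $\gamma_i$, then the type I particles of stage $i$ are woken. For a path appended at that stage, both the connector and the path are short. So the type I particle reaches the type II particle, and the two of them visit the whole path, each within $t$ steps. The claim follows by induction. Thus the support $A$ of $a_\cK$ is infected, and $K1_A\ge2Ka_\cK\ge2/5$.

\medskip
\noindent\textit{Step 4: the remaining vertices.} The type III particles are independent of all the above. Kill the walks of the real ones at independent exponential times of mean $\tau$. This gives a soup of level $6\beta\tau\ge u$. Let $\mathcal A$ be the set of short paths that start in $A$. Every vertex on such a path of the soup is infected. By (\ref{long}),
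$$\widehat Q_y(\mathcal A)\ge K1_A(y)-\delta^2/2\ge1/3\quad\text{for all }y\in V.$$
By Lemma \ref{occ}, these paths cover $V$, except with probability $2e^{-cm_*}$. $\Box$

\medskip
\noindent\textit{Proof of Theorem \ref{criterion}.} We start with (1). Let $B$ be the set of vertices visited by the extra particle at times $0,\dots,t$, and let $N_x$ be the number of its visits to $x$. We have $(t+1)^2\le|B|\sum_xN_x^2$ and $\EE\sum_xN_x^2\le2(t+1)\max_x\kappa_t(x)$. So $\EE|B|^{-1}\le C\sigma_t^2/t$ by Lemma \ref{basic} (5). Apply Proposition \ref{fromB} conditionally on $B$ and use $e^{-y}\le1/y$. This proves (1).

For (2), take $\tau=t$ and $u=M_t^2/128$, and choose $c_3$ so that $e\lambda t\le u/2$. Split a soup of level $u$ into two independent soups of level $u/2$. By Lemma \ref{basic} (5), we can thin the first one and keep $t$ jumps of each remaining path so as to obtain the $t$-step walks of the Poisson($\lambda$) particles. In the second one, consider the paths that hit $o$, from their first visit on. After thinning, they give a Poisson number of independent $t$-step walks from $o$, with mean $u/(2e\,g_t(o,o))\ge c$. One of these, if there is any, serves as the extra particle. By Lemma \ref{iso} (2) and the symmetry of $\eta^t$,
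$$c\,\PP(\cC\le t)\le\PP(\text{the soup covers }V)\le\PP(\max_x\eta^t_x<M_t/8).$$
We have $M_t\le2\EE\max_x\eta_x^t+\sigma_t$. If $\sigma_t\le M_t/2$, then $\EE\max_x\eta_x^t\ge M_t/4$, and Lemma \ref{gauss} (3) gives the first bound of (2). Otherwise that bound is trivial for large $c_4$.

Now let $o$ be uniform and $\lambda n\ge1$. Choose $z$ with $g_t(z,z)=\sigma_t^2$. By Lemma \ref{basic} (5), the mean number of walks that visit $z$ within $t$ steps is at most
$$e\Big(\lambda+\frac1n\Big)\sum_x\frac{g_t(x,z)}{g_t(z,z)}\le\frac{2e\lambda t}{\sigma_t^2}.$$
This also bounds $\PP(\cC\le t)$. The geometric mean of the two bounds is at most $C(\lambda t/M_t^2)^{1/2}$, because $ye^{-c_5y}$ is bounded for $y\ge0$. $\Box$

\subsection{Proof of Theorem \ref{main}}

Put $\varphi(\tau):=M_\tau^2/\tau$. We must show that a constant factor in the density can be compensated by a constant factor in the lifetime. This follows from the next estimate.

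\begin{prop}\label{decay}
For all $\tau\ge1$ and $L\ge1$,
\begin{align}
\sigma_{L\tau}^2&\le C\sqrt L\,\sigma_\tau^2+L\tau/n,\label{decay1}\\
\varphi(L\tau)&\le CL^{-1/3}\varphi(\tau)+C/n.\label{decay2}
\end{align}
\end{prop}

We write $s:=L\tau$ and compare the metrics $R_\tau$ and $R_s$.

\begin{lem}\label{compare}
(1) If $x$ and $y$ are joined by a path in $G$ all of whose vertices $z$ satisfy $g_\tau(z,z)\le h$, then $R_s(x,y)\le C\sqrt L\,h$.

\noindent(2) For all $x,y$, we have $0\le R_s(x,y)-R_\tau(x,y)\le R_s(x,y)R_\tau(x,y)/g_\tau(x,x)$.

\noindent(3) If $k$ vertices are at mutual $R_s$-distance at least $r$, then $r\log k\le C\sqrt L\,M_\tau^2$.
\end{lem}
\textit{Proof.} (1) We use the standard truncation along level sets. Let $|f(x)-f(y)|=1$. Exchanging $x$ and $y$ and changing the sign if necessary, we may assume that $f(x)\ge1/2$ and $f(y)=f(x)-1$. Divide $[f(x)-1/4,f(x)]$ into $J:=\lceil\sqrt L\rceil$ intervals of length $b:=1/(4J)$. For such an interval $I$, let $f_I(z)$ be the point of $I$ nearest to $f(z)$, and let $n_I$ be the number of vertices at which $f$ lies in the interior of $I$.

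If $f$ takes a value in the middle half of $I$ at a vertex $z$ of the path, then $\psi:=\mathrm{dist}(f,\mathbb R\setminus I)$ satisfies
$$b^2/16\le\psi(z)^2\le h\,\cE_\tau(\psi)\le h\big(\cE(f_I)+b^2n_I/\tau\big).$$
Otherwise some edge of the path jumps over the middle half, and $\cE(f_I)\ge b^2/4$. Since $h\ge1/(\Delta+1)$, in both cases $b^2\le Ch(\cE(f_I)+b^2n_I/\tau)$.

Now sum over $I$. We have $\sum_I\cE(f_I)\le\cE(f)$, $\sum_In_I\le16\sum_zf(z)^2$ and $16b^2/\tau\le1/s$. So $1/(16J)\le Ch\,\cE_s(f)$, which proves (1).

(2) Let $v:=g_s(\cdot,x)-g_s(\cdot,y)$. By the maximum principle $v(y)\le v\le v(x)$, so $\max v-\min v=R_s(x,y)$. With $K=g_\tau/\tau$, the resolvent identity $g_s-g_\tau=(\tau^{-1}-s^{-1})g_\tau g_s$ gives
$$R_s(x,y)-R_\tau(x,y)=(1-L^{-1})\big(Kv(x)-Kv(y)\big).$$
The upper bound follows from Lemma \ref{basic} (2). The lower bound holds because $g_s-g_\tau$ is positive semidefinite.

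(3) Let the vertices be $x_1,\dots,x_k$, with $k\ge2$. If $r\le8$, the claim follows from Lemma \ref{basic} (1). Let $r>8$. From each $x_i$, follow a path until its $R_s$-distance from $x_i$ is first at least $r/4$. Adjacent vertices are at distance at most $1$, so this path stays within distance $3r/8$ of $x_i$. By (1), it contains a vertex $y_i$ with $g_\tau(y_i,y_i)\ge cr/\sqrt L$. For $i\ne j$ we have $R_s(y_i,y_j)\ge r/4$, and (2) gives
$$\frac1{R_\tau(y_i,y_j)}\le\frac1{R_s(y_i,y_j)}+\frac1{g_\tau(y_i,y_i)}\le\frac{C\sqrt L}r .$$
Apply (\ref{pack}) to $y_1,\dots,y_k$. $\Box$

\medskip
\noindent\textit{Proof of Proposition \ref{decay}.} For each $x$ there is $y$ with $g_s(x,y)\le s/n$, and $g_s(x,x)\le g_s(x,y)+R_s(x,y)$. So (\ref{decay1}) follows from Lemma \ref{compare} (1).

Put $\Theta:=\sqrt LM_\tau^2+s/n$, so that $\sigma_s^2\le C\Theta$. In law, $\eta^s=\eta^\tau+\xi$, where $\xi$ is an independent centered Gaussian vector with covariance $g_s-g_\tau$. For $j\ge0$ let
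$$r_j:=2^{-j}\sigma_\tau^2,\qquad V_j:=\{x:r_j/2<g_\tau(x,x)\le r_j\},\qquad Z_j:=\max_{x\in V_j}|\xi_x|,$$
ignoring the empty $V_j$. Since $g_s(x,x)\le Lg_\tau(x,x)$, the $R_s$-diameter of $V_j$ is at most $2Lr_j$. If $x,y\in V_j$ and $R_s(x,y)\le r$, then Lemma \ref{compare} (2) gives
$$\EE(\xi_x-\xi_y)^2\le r\min\{1,2r/r_j\}.$$
By Lemma \ref{compare} (3), $V_j$ is covered by at most $e^{C\Theta/r}$ balls of $R_s$-radius $r$ with centers in $V_j$. Using the radii $r=2^{1-i}Lr_j$, $i\ge0$, in Lemma \ref{gauss} (2), we obtain
$$\EE Z_j\le\sigma_s+C\sqrt\Theta\sum_{i\ge0}\min\{1,2^{2-i}L\}^{1/2}\le C\log(2L)\sqrt\Theta .$$
Also $\mathrm{Var}\,Z_j\le\min\{Lr_j,\sigma_s^2\}\le\sigma_s^2\min\{2^{-j}L,1\}$. Hence
$$M_s\le M_\tau+\max_j\EE Z_j+\sum_j\sqrt{\mathrm{Var}\,Z_j}\le C\log(2L)\sqrt\Theta .$$
That is, $\varphi(L\tau)\le C(\log2L)^2(L^{-1/2}\varphi(\tau)+1/n)$. For a large constant $L_0$, this gives $\varphi(L_0\tau)\le L_0^{-1/3}\varphi(\tau)+C/n$ for all $\tau\ge1$. Iterating and using the monotonicity of $\varphi$, we get (\ref{decay2}). $\Box$

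\medskip
\noindent\textit{Proof of Theorem \ref{main}.} By (\ref{decay2}), $T$ is finite for large $N$. We have $\varphi(T)\le\lambda$, with equality if $T>1$. Put $\chi:=\lambda T/\sigma_T^2$. Below, $a$ is larger than a constant depending only on $\Delta$, and $N$ is large.

Let $t=\lfloor aT\rfloor$. By (\ref{decay2}), $\varphi(t)\le Ca^{-1/3}\lambda+C/n\le\lambda/c_1$. Theorem \ref{criterion} (1), (\ref{Msigma}) and the monotonicity of $\sigma_\tau^2/\tau$ give, for every origin,
$$\PP(\cS>aT)\le C\min\Big\{a^{-1/3}+\frac1{\lambda n},\ \frac1\chi\Big\}.$$
This proves the upper bounds in (1) and (2).

Next let $t=\lfloor T/a\rfloor$. If $t=0$, then $\cC>T/a$ trivially. Otherwise $T>1$, and $\lambda=\varphi(T)\le Ca^{-1/3}\varphi(t)+C/n$. Hence $\lambda t\le Ca^{-1/3}M_t^2$, and Theorem \ref{criterion} (2) applies. For a uniform origin, it gives $\PP(\cC\le t)\le Ca^{-1/6}$. For an arbitrary origin, it gives $\PP(\cC\le t)\le Ce^{-c\chi/a}$, because $M_t^2/\sigma_t^2\ge\lambda t/\sigma_T^2\ge\chi/(2a)$. This proves the lower bounds.

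Finally, since $\sigma_1^2\le1$, (\ref{decay1}) gives
\begin{equation}\label{sqrt}
\sigma_\tau^2\le C\sqrt\tau+\tau/n\qquad(\tau\ge1).
\end{equation}
As $\lambda T\ge M_T^2\ge c\log n$, we get $1/\chi\le C(\lambda\log n)^{-1/2}+1/(\lambda n)$. So $\chi\to\infty$ if $\lambda\log n\to\infty$. $\Box$

\section{Examples}

Throughout this section, $n\to\infty$ and $n^{-1+\varepsilon}\le\lambda\le\log n$. In particular, $(\log n)/n=o(\lambda)$. The origins are arbitrary.

\subsection{General graphs of bounded degree}

\textit{Proof of Theorem \ref{conj} (1).} Let $t=\lceil L\lambda^{-2}(\log n)^2\rceil$. By (\ref{sqrt}),
$$\frac{\sigma_t^2}{\lambda t}\le\frac{CL^{-1/2}+o(1)}{\log n}.$$
By (\ref{Msigma}), $\lambda t\ge c_1M_t^2$ for a large constant $L$ and all large $N$. Theorem \ref{criterion} (1) gives $\PP(\cS>t)\le C/\log n$. $\Box$

\subsection{Vertex-transitive graphs}

Theorem \ref{conj} (2) is the case $D=1$ of the following proposition.

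\begin{prop}\label{homog}
Suppose that $\max_x\kappa_t(x)\le D\min_x\kappa_t(x)$ for all $t$ and $N$. Then w.h.p.\ $c't_\lambda\le\cC\le\cS\le Ct_\lambda$, where $c'>0$ depends only on $\Delta$, $D$ and $\varepsilon$.
\end{prop}
\textit{Proof.} Recall that $\sigma_t^2\asymp\max_x\kappa_t(x)$. By (\ref{sqrt}), $t_\lambda$ is finite for large $N$. Let $L$ be a large integer. For $t=Lt_\lambda$, (\ref{decay1}) gives $\sigma_t^2/(\lambda t)\le(CL^{-1/2}+o(1))/\log n$. The upper bound follows as in the previous proof.

For the lower bound, constants may depend on $D$ and $\varepsilon$. Let $t=\lfloor t_\lambda/L\rfloor$. We may assume that $t\ge1$. The integer $t_\lambda-1$ is at least $Lt/2$ and violates the inequality that defines $t_\lambda$. So (\ref{decay1}) gives $\lambda\le C(L^{-1/2}\sigma_t^2/t+1/n)\log n$. For large $N$, therefore,
\begin{equation}\label{below}
\sigma_t^2\log n\ge c\sqrt L\,\lambda t .
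\end{equation}
Let $r:=\min_xg_t(x,x)\ge c\sigma_t^2$. If $R_t(x,y)\le r$, then $g_t(x,y)\ge r/2$. Since $\sum_yg_t(x,y)=t$, a resistance ball of radius $r$ has at most $2t/r$ vertices. By (\ref{below}), a maximal $r$-separated set has at least $nr/(2t)\ge n^{\varepsilon/2}$ elements. So (\ref{pack}) gives
$$M_t^2\ge c\sigma_t^2\log n\ge c\sqrt L\,\lambda t .$$
For large $L$, Theorem \ref{criterion} (2) yields $\PP(\cC\le t)\le Cn^{-c}$. $\Box$

\subsection{Sierpinski gasket graphs}

Let $G^0$ be a triangle. Let $G^{N+1}$ consist of three copies of $G^N$, each two of which share one corner. Then $n\asymp3^N$ and $\Delta=4$.

\begin{prop}
On $G^N$, w.h.p.\ both $\cC$ and $\cS$ are of order $(N/\lambda)^{\log5/\log3}$, with constants depending only on $\varepsilon$.
\end{prop}
\textit{Proof.} We use two standard facts (see \cite{St}, Chapter 1). The resistance diameter of $G^j$ is at most $C(5/3)^j$. The harmonic extension to $G^j$ of corner values in $[0,1]$ has energy at most $C(3/5)^j$.

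Let $\tau=5^j$ with $j\le N$, and let $F$ be a copy of $G^j$ in the construction that contains $x$. For every $f$,
$$f(x)^2\le2\min_Ff^2+C(5/3)^j\cE(f)\le C(5/3)^j\cE_\tau(f).$$
Conversely, let $f$ equal $1$ on $F$, vanish at all other corners of the copies of $G^j$, and be harmonic elsewhere. It is supported on at most four copies, so $\cE_\tau(f)\le C(3/5)^j$. Thus $g_\tau(x,x)\asymp(5/3)^j$.

By monotonicity and the bound $g_\tau(x,x)\ge\tau/n$, it follows that
$$g_\tau(x,x)\asymp\tau^{1-\log3/\log5}+\tau/n$$
for all $x$ and $\tau\ge1$. So Proposition \ref{homog} applies, with $t_\lambda\asymp(N/\lambda)^{\log5/\log3}$. $\Box$

\end{document}
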